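\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{nrem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Pd}{\mathcal P_\delta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Matching for piecewise multiplication maps]{Matching for piecewise
multiplication maps: a transition between rank three and rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\alpha$-continued fractions and their relatives, matching is dense in the
parameter space and also holds almost everywhere. We show that the step from
the first property to the second is subject to a dimension threshold. We study
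circle maps that multiply by an integer $a_i$ on the $i$-th of $k$ arcs, with
the endpoints of the arcs as parameters. Let $r$ be the multiplicative rank of
the slopes. For a set of slope vectors of density one, and arcs that are not
too short, matching is open and dense, and it holds almost everywhere if and
only if $r\le3$. For $r\ge2$ the exceptional set has full Hausdorff dimension.
The matching exponents have tails $n^{-1/2+o(1)}$ in rank two and
$(\log n)^{-1+o(1)}$ in rank three. The reason is that the relative position
of two orbits behaves like a random walk in dimension $r-1$, which we prove
using linear forms in logarithms.
\end{abstract}
\maketitle

\section{Introduction}
Let $T$ be a piecewise continuous map of an interval or a circle, and write
$c^-$ and $c^+$ for its one-sided limits at a discontinuity $c$. The map has
\emph{matching} if for each $c$ there are \emph{matching exponents} $m,n\ge0$
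with
\[ T^m(c^-)=T^n(c^+). \]
Matching can replace a Markov partition in the computation of invariant
densities, natural extensions and entropy. Unlike the Markov property, it may
persist on open sets of parameters. A basic problem is to decide how much of
the parameter space these sets fill. Bruin, Carminati, Marmi and Profeti
\cite{BCMP} ask this explicitly for piecewise affine maps, in terms of the
slope.

Matching is known to hold almost everywhere for Nakada's $\alpha$-continued
fractions \cite{CT12,KSS12}, for $(a,b)$-continued fractions \cite{KU10}, for
continued fractions attached to triangle groups \cite{CKS20}, and for several
piecewise affine families whose expanding branches share one integer or Pisot
slope, up to sign \cite{BCK17,BCMP,DK20,DH}. Kalle, Langeveld, Maggioni and
Munday \cite{KLMM} proved the same for the flipped $\alpha$-continued fraction
maps, which have an infinite invariant measure. They also drew attention to a
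recurring pattern: matching intervals fill the parameter space up to a null
set, which often has positive dimension.

In these examples the two critical orbits, suitably aligned, occupy a
restricted set of relative positions until they meet. In this article we treat
families in which the relative position wanders over a whole lattice. The
pattern survives when this lattice has dimension at most two, and it breaks
down from dimension three on.

The maps are the following. Fix $k\ge2$ distinct integers
$a_1,\dots,a_k\ge2$, the \emph{slopes}. A parameter is a $k$-tuple
$\mathbf c=(c_1,\dots,c_k)$ of distinct points of $\T=\mathbb R/\Z$ in cyclic
order, the \emph{cuts}. With indices modulo $k$, put $I_i=[c_i,c_{i+1})$ and
\[ T_{\mathbf c}(x)=a_ix \pmod 1\qquad\text{for }x\in I_i. \]
Thus $c_i^-=a_{i-1}c_i$ and $c_i^+=a_ic_i$. Let $S$ and $\Gamma$ be the
multiplicative monoid and group generated by the slopes, and let $r$ be the
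rank of $\Gamma$. Write $a=\min a_i$ and $\bar a=\max a_i$, and denote Lebesgue
measure by $\lambda$. Let $\Pd$ be the set of parameters with
$|I_i|\ge\delta$ for all $i$. Let $\mathcal E_n$ be the set of parameters for
which some cut does not match with exponents at most $n$. The
\emph{exceptional set} is $\mathcal E=\bigcap_n\mathcal E_n$.

We call the slopes \emph{$K$-non-resonant} if
\begin{equation}\label{e:nonres}
\Big|\log(a_1^{n_1}\cdots a_k^{n_k})-\log\frac lm\Big|\ge2a^{-1/4}
\quad\text{for all integers with }0<\sum_i|n_i|\le4,\ \ 1\le l,m\le K.
\end{equation}
This forces $a>K$. For each $K$, such slope vectors have density one, and they
occur in every rank $1\le r\le k$; see Remark~\ref{r:nonres}. Our main result
is the following.

\begin{thm}\label{t:main}
Let $k\ge3$ and $0<\delta<1/k$. There is a $K$ such that, for all
$K$-non-resonant slopes, matching holds on a dense open subset of $\Pd$ and:
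\begin{itemize}
\item[(i)] $\lambda(\mathcal E\cap\Pd)=0$ if and only if $r\le3$;
\item[(ii)] if $r\ge2$, then $\mathcal E\cap\Pd$ has full Hausdorff dimension
$k$;
\item[(iii)] $\lambda(\mathcal E_n\cap\Pd)=n^{-1/2+o(1)}$ if $r=2$, and
$\lambda(\mathcal E_n\cap\Pd)=(\log n)^{-1+o(1)}$ if $r=3$.
\end{itemize}
\end{thm}

For instance, matching is typical when the slopes are suitable powers of $2$,
$3$ and $5$. It fails on a nowhere dense set of positive measure when they are
suitable powers of $2$, $3$, $5$ and $7$. We know of no earlier family in which
matching has been shown to be dense without being typical. The same threshold
decides whether the invariant density is almost always a step function
(Proposition~\ref{p:density}).

The threshold is present for small slopes as well. Put $\sigma(x)=a_i$ if
$x\bmod1\in I_i$, and lift $T_{\mathbf c}$ to the map $F(x)=\sigma(x)x$ of
$(0,\infty)$. Two points \emph{merge} if their $F$-orbits meet. We call
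$T_{\mathbf c}$ \emph{onto} if $a_i|I_i|>1$ for all $i$. We call it
\emph{irreducible} if, for each $\gamma\in\Gamma$, the points $x$ that merge
with $\gamma x$ are dense. Finally, in analogy with the Bowen--Series maps of
Fuchsian groups \cite{BS79}, we call $T_{\mathbf c}$ \emph{orbit equivalent
to $S$} if the $T_{\mathbf c}$-orbits of $x$ and $Ax$ meet for every $A\in S$
and almost every $x\in\T$.

\begin{thm}\label{t:general}
Let the slopes be arbitrary.
\begin{itemize}
\item[(i)] An onto map is orbit equivalent to $S$ if and only if it is
irreducible and $r\le3$.
\item[(ii)] If $r\le3$, then matching holds for almost every parameter at
which the map is onto and irreducible.
\item[(iii)] If $k=r=2$, then every onto map is irreducible. Hence almost
every onto map has matching.
\end{itemize}
\end{thm}

The idea is that an $F$-orbit is a directed path in a copy of
$\Gamma\cong\Z^r$, and that matching is the coalescence of two such paths. If
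the paths were independent, their difference would be a random walk in
dimension $r-1$, and P\'olya's theorem \cite{Pol21} would give the threshold.
Gangopadhyay, Roy and Sarkar \cite{GRS04} proved such a dichotomy for drainage
networks in an independent random environment. Here a single real number
determines both paths, and the main task is to show that distant paths
nevertheless decorrelate. We use several standard techniques: growth lemmas as
in \cite{CD09}, Gordin's martingale approximation \cite{Gor69} and Lamperti's
Lyapunov functions \cite{Lam60}.

Section~\ref{s:prelim} collects estimates for a single orbit. In
Section~\ref{s:indep} we prove decorrelation, and in Section~\ref{s:rec} we
deduce recurrence and transience. Section~\ref{s:irr} establishes
irreducibility for two slopes and for non-resonant slopes. In
Section~\ref{s:param} we pass to the parameter space, finish the proofs and
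describe the invariant densities.

\section{Preliminaries}\label{s:prelim}
Until the end of Section~\ref{s:rec}, $T=T_{\mathbf c}$ is a fixed onto map.
The letters $C$ and $\kappa$ denote large and small positive constants, which
may depend on $T$ and change from line to line. We often use
\begin{equation}\label{e:count}
\#(S\cap[1,e^s])\le C(1+s)^k,\qquad\sum_{A\in S}A^{-1}<\infty.
\end{equation}
Fix an isomorphism $v:\Gamma\to\Z^r$, and let $\ell$ be the linear form on
$\mathbb R^r$ with $\ell(v(\gamma))=\log\gamma$. Its kernel $H$ has dimension
$r-1$.

\subsection{States}
A \emph{state at time $t\ge0$} is a triple $(\omega,P,Q)$, where
$\omega\subset(0,\infty)$ is an interval, $P,Q\in S\cap[e^t,\bar ae^t]$ and
$\min(P,Q)|\omega|\le\bar a$. We choose $u$ uniformly in $\omega$, and
probabilities refer to this choice. Each point of the $F$-orbit of $Pu$ has the
form $Au$ with $A\in S$, and we call $A$ its \emph{multiplier}. For $s\ge t$,
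let $P_s$ be the first multiplier on this orbit that is at least $e^s$. Define
$Q_s$ in the same way, and put
\[ Z_s=v(P_s/Q_s). \]
Then $|\ell(Z_s)|\le\log\bar a$. The points $Pu$ and $Qu$ merge if and only if
$Z_s=0$ for some $s$, and then $Z$ stays at $0$.

Let $\cF_s$ be the partition of $\omega$ into maximal intervals on which both
sequences of multipliers, up to $P_s$ and $Q_s$, are constant. If $\omega_s$ is
an atom, then $(\omega_s,P_s,Q_s)$ is a state at time $s$. So all statements
about states can be applied conditionally on $\cF_s$. Similarly, for any
$p,q\in S$, the pairs $(pu,qu)$ with $u$ in a bounded interval split into
finitely many states at a late enough time. Put
\[ \rho_s=e^s|\omega_s|\le\bar a,\qquad b_s=1+\log(\bar a/\rho_s). \]

\begin{lem}\label{l:growth}
There is a $\rho_0\in(0,1/\bar a]$ such that the following holds for every
state at time $t$.
\begin{itemize}
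\item[(a)] For $s\ge t$ we have $\E e^{b_s}\le Ce^{b_t}$, and hence
$\E b_s^2\le Cb_t^2$.
\item[(b)] There is a stopping time $t+\tau$ with $\rho_{t+\tau}\ge2\rho_0$ and
$\Pb(\tau>s)\le Ce^{b_t-\kappa s}$.
\end{itemize}
\end{lem}

\begin{proof}
At an endpoint of an atom of $\cF_{t+s}$ inside $\omega$, some point $APu$ or
$AQu$, with $A\in S$ and multiplier below $e^{t+s}$, lies over a cut. By
\eqref{e:count} there are therefore at most $C(1+s)^k(1+e^s\rho_t)$ atoms. The
expectation of $1/\rho_{t+s}$ is the number of atoms divided by $e^s\rho_t$, so
\[ \E\rho_{t+s}^{-1}\le C(1+s)^k(e^{-s}\rho_t^{-1}+1). \]
Choose $s_0$ and $C_0$ with $\E\rho_{t+s_0}^{-1}\le\frac14\rho_t^{-1}+C_0$.
Iteration gives (a). Put $2\rho_0=\min(1/(4C_0),1/\bar a)$, and let $\tau$ be
the first multiple of $s_0$ with $\rho_{t+\tau}\ge2\rho_0$. Before that time,
each step of length $s_0$ at least halves the conditional expectation of
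$1/\rho$. Hence $\Pb(\tau>ns_0)\le2^{-n}/\rho_t$.
\end{proof}

We call a state \emph{long} if $\rho_t\ge\rho_0$.

\subsection{One orbit}
If the interior of an arc $J$ contains at most one cut, then $TJ$ contains an
arc of length $\min(1,\frac65|J|)$, because adjacent slopes differ. Otherwise
$J$ contains some $I_i$, and $TJ=\T$. So every arc eventually covers $\T$. By
the theory of piecewise expanding maps with this covering property
\cite{HK82,Liv95}, $T$ has an invariant probability density $h$ of bounded
variation with $\inf h>0$, and its transfer operator $\cL$ satisfies
\begin{equation}\label{e:gap}
\big\|\cL^nf-h\textstyle\int f\big\|_{BV}\le Ce^{-\kappa n}\|f\|_{BV}.
\end{equation}

Put $\psi=v\circ\sigma$, $\bar\psi=\int\psi h$ and $\chi=\ell(\bar\psi)>0$. Let
$\pi z=z-\ell(z)\bar\psi/\chi$ be the projection onto $H$ along $\bar\psi$.
Then $\phi=\pi\psi$ satisfies $\int\phi h=0$. We write $\psi_n$ and $\phi_n$
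for Birkhoff sums under $T$, and define
\[ \Sigma_0=\lim_n\frac1n\int\phi_n^{\otimes2}h,\qquad
\Sigma=\frac2\chi\Sigma_0. \]
This covariance is non-degenerate on $H$. Indeed, suppose that a linear form
$\xi$ on $H$ has zero variance. Then $\xi(\phi)=f\circ T-f$ almost everywhere,
where $f=h^{-1}\sum_{n\ge1}\cL^n(h\xi(\phi))$ is bounded. Since $T$ is onto,
a set of positive measure stays in $I_i$ for any given number of steps. So
$\xi(\pi v(a_i))=0$ for every $i$, and $\xi=0$.

Let $X_s=\pi v(P_s)$ and $Y_s=\pi v(Q_s)$, so that $X_s-Y_s=Z_s+O(1)$.

\begin{lem}\label{l:one}
There is an $(\cF_s)$-martingale $\tilde X_s$, depending only on the state at
time $s$, with $|\tilde X_s-X_s|\le Cb_s$. For $w\ge1$ the increment
$U=X_{t+w}-X_t$ satisfies $|U|\le Cw$ and
\[ |\E U|\le Cb_t,\qquad
\E U^{\otimes2}=\tfrac w2\Sigma+O(b_t\sqrt w+b_t^2). \]
The same holds for $Y$.
\end{lem}

\begin{proof}
Write $b=b_t$. The density $f$ of $x=Pu\bmod1$ has $\|f\|_{BV}\le Ce^b$. By
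\eqref{e:gap}, the expectations of $\psi(T^ix)$ and of
$\phi(T^ix)\otimes\phi(T^{i+j}x)$ differ from their stationary values by
$O(\min(1,e^{b-\kappa i}))$ and $O(\min(1,e^{b-\kappa(i+j)}))$ respectively.
Summing, we find that $\E\phi_n(x)$ converges and that, uniformly in $n$,
\begin{equation}\label{e:fixed}
\E\psi_n(x)=n\bar\psi+O(b),\qquad\E\phi_n(x)=O(b),\qquad
\E\phi_n(x)^{\otimes2}=n\Sigma_0+O(b^2).
\end{equation}
Define
\[ \tilde X_s=X_s+\lim_n\E[\phi_n(P_su)\mid\cF_s]
=X_t+\lim_n\E[\phi_n(Pu)\mid\cF_s]. \]
The second expression is a martingale, and the first gives the bound on
$\tilde X_s-X_s$. With Lemma~\ref{l:growth}(a) we obtain $|\E U|\le Cb$.

Let $\nu$ be the number of steps from $Pu$ to $P_{t+w}u$, and fix
$n\ge\max\nu$. Split the Birkhoff sums of length $n$ at $\nu$, and apply
\eqref{e:fixed} to the second part conditionally on $\cF_{t+w}$. Since
$\ell(\psi_\nu(x))=w+O(1)$ and $\phi_\nu(x)=U$, this gives
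\[ n\chi=w+(n-\E\nu)\chi+O(b),\qquad
n\Sigma_0=\E U^{\otimes2}+(n-\E\nu)\Sigma_0+O(b\|U\|_2+b^2). \]
Thus $\E U^{\otimes2}=w\Sigma_0/\chi+O(b\|U\|_2+b^2)$. Taking traces gives
$\|U\|_2\le C(\sqrt w+b)$, and the claim follows.
\end{proof}

\subsection{Two results from number theory}
The first is Baker's theorem in the form of \cite{BW93,Mat00}. Let
$\gamma_1,\dots,\gamma_n$ be positive rationals, where the numerator and
denominator of $\gamma_i$ are at most $J_i\ge3$. Let $z_1,\dots,z_n$ be
integers of modulus at most $B\ge3$. If $\prod\gamma_i^{z_i}\ne1$, then
\begin{equation}\label{e:baker}
\Big|\prod_i\gamma_i^{z_i}-1\Big|\ge
\exp\Big(-C(n)\log B\prod_i\log J_i\Big).
\end{equation}
The second is the Erd\H os--Tur\'an--Koksma inequality
\cite[Theorem 1.21]{DT97}. We apply it to the law of $(Pu,Qu)\in\T^2$, with $u$
uniform in an interval $\omega$. For every product of arcs $B$ and every
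integer $J\ge1$ it gives, with an absolute constant $C$,
\begin{equation}\label{e:etk}
\big|\Pb((Pu,Qu)\in B)-\lambda(B)\big|\le
\frac CJ+\frac{CJ^2}{|\omega|\min|lP+mQ|},
\end{equation}
where the minimum is over integers with $0<\max(|l|,|m|)\le J$.

\section{Decorrelation of distant orbits}\label{s:indep}
Consider the martingale $M_s=\tilde X_s-\tilde Y_s=Z_s+O(b_s)$. We show that
far from the origin it has the covariance it would have if the two orbits were
independent.

\begin{prop}\label{p:cov}
Consider a long state at time $t$ with $R=|Z_t|$ sufficiently large. Put
$w=\lfloor R^{1/100}\rfloor$ and $L=w^{10}$. Then
\[ \E(M_{t+L}-M_t)^{\otimes2}=L\big(\Sigma+O(w^{-1/2})\big). \]
\end{prop}

\begin{proof}
By Lemmas~\ref{l:growth} and \ref{l:one}, the increments of $\tilde X$ and
$\tilde Y$ each have covariance $\frac L2\Sigma+O(\sqrt L)$. It remains to
bound their cross covariance. Let $U_j$ and $U_j'$ be the increments of $X$ and
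$Y$ over $[t+jw,t+(j+1)w]$, for $0\le j<w^9$. They have $L^2$-norm
$O(\sqrt w)$, and they differ from the corresponding martingale increments by
$O(1)$ in $L^2$. By orthogonality of martingale increments, the cross
covariance is
\[ \sum_{j<w^9}\E[U_j\otimes U_j']+O(L/\sqrt w). \]
The terms with $j<w^7$ contribute $O(w^8)$. Divide the others into fewer than
$w^5$ groups of $w^4$ consecutive indices. Fix one group, let
$s\in[t+w^8,t+L]$ be its starting time, and let $\Phi$ be the sum of its terms
$U_j\otimes U_j'$. It suffices to prove $\E|\Phi|\le Cw^{9/2}$.

Let $(P',Q')$ be a possible value of $(P_s,Q_s)$. By \eqref{e:count} there are
at most $CL^{2k}$ such values. On the event that it occurs,
$\Phi=\Phi_{P',Q'}(P'u,Q'u)$, where $\Phi_{P',Q'}(x,y)$ is the same sum
computed from orbits that start at $x,y\in\T$ with multipliers $P',Q'$. This
function is constant on the cells of a grid of at most $e^{Cw^5}$ rectangles.
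Let $B_{P',Q'}$ be the set where its norm exceeds $C_1w^{9/2}$, for a large
constant $C_1$. Then
\begin{equation}\label{e:union}
\Pb(|\Phi|>C_1w^{9/2})\le\sum_{P',Q'}\Pb\big((P'u,Q'u)\in B_{P',Q'}\big).
\end{equation}
In each term on the right, $u$ is uniform on all of $\omega$, with no
conditioning. We estimate these terms in two steps.

\emph{Step 1: the area of $B_{P',Q'}$.} Let $x$ and $y$ be independent and
uniform on $\T$. The orbit of $x$ is described by the long state
$([1/P',2/P'),P',P')$ at time $s$, and likewise for $y$. Use the product of
the two filtrations. By independence, the conditional mean of
$U_j\otimes U_j'$ at the start of its time interval is the tensor product of
the two conditional means. By Lemma~\ref{l:one} its norm is at most $Cbb'$,
where $b$ and $b'$ belong to the two current states. By
Lemma~\ref{l:growth}(a), all these $b,b'$ are at most $w^{1/4}$ outside a set
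of measure $Cw^4e^{-w^{1/4}}$. The conditional means then add up to at most
$Cw^{9/2}$.

After subtracting them we have a sum of $w^4$ martingale differences, each
bounded by $Cw^2$. By the Azuma--Hoeffding inequality, its norm exceeds
$w^{9/2}$ with probability at most $Ce^{-\kappa w}$. Hence
\[ \lambda(B_{P',Q'})\le Cw^4e^{-w^{1/4}}. \]

\emph{Step 2: equidistribution.} Since $L\le R^{1/10}$, we have
$R/2\le|v(P'/Q')|\le2R$. The exponents in the prime factorisation of
$\gamma\in\Gamma$ depend linearly and injectively on $v(\gamma)$. So in lowest
terms $P'/Q'$ has numerator or denominator at least $e^{\kappa R}$. This
exceeds $J=\lceil e^{w^6}\rceil$, and therefore $lP'+mQ'\ne0$ for
$0<\max(|l|,|m|)\le J$. If $lm<0$, apply \eqref{e:baker} to $|l/m|$ and a basis
of $\Gamma$. Since $\log R\le w$, we get
\[ |lP'+mQ'|\ge e^s\exp(-C\log J\log R)\ge\exp(t+w^8-Cw^7). \]
If $lm\ge0$ this bound is trivial. As $|\omega|\ge\rho_0e^{-t}$, the right-hand
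side of \eqref{e:etk} is at most $Ce^{-w^6}$ for the pair $(P',Q')$.

Combining the two steps, we bound \eqref{e:union} by
\[ CL^{2k}\big(w^4e^{-w^{1/4}}+e^{Cw^5-w^6}\big)\le w^{-2}. \]
Since $|\Phi|\le Cw^6$, we conclude that $\E|\Phi|\le Cw^{9/2}$.
\end{proof}

\section{Recurrence and transience}\label{s:rec}
Suppose $r\ge2$, and start from a long state with $R=|Z_t|$ large. A
\emph{round} consists of waiting for the time $L$ of Proposition~\ref{p:cov},
and then for the time $\tau$ of Lemma~\ref{l:growth}(b). It ends in a state
with $\rho\ge2\rho_0$, and $M=Z+O(1)$ at both of its ends. The increment
$\Delta$ of $M$ over a round satisfies
\begin{equation}\label{e:round}
\begin{gathered}
|\Delta|\le C(L+\tau),\qquad\Pb(\tau>s)\le Ce^{-\kappa s},\\
\E\Delta=0,\qquad\E\Delta^{\otimes2}=L\big(\Sigma+O(R^{-1/200})\big).
\end{gathered}
\end{equation}
The first line follows from Lemma~\ref{l:growth}. Optional stopping applies,
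since $\|M_{t+L+s}-M_t\|_2\le C(L+s)$ and $\tau$ has an exponential tail. The
covariance follows from Proposition~\ref{p:cov}, because the second waiting
period changes $M$ by $O(1)$ in $L^2$.

Put $g(R)=R$ if $r\le2$, and $g(R)=\log R$ if $r=3$.

\begin{prop}\label{p:ruin}
Let $r\ge2$ and $0<\eps<\frac12$. There is an $R_0$ with the following
property. Start from a long state with $R_0<R=|Z_t|<R'$, and play rounds until
$|Z|\le R_0$ or $|Z|\ge R'$. Let $p_*$ be the probability of the second
outcome, and let $D$ be the total duration. Then, with constants that may
depend on $\eps$:
\begin{itemize}
\item[(a)] $\E D\le C(1+p_*R'^2)$;
\item[(b)] if $r\in\{2,3\}$, then $p_*\le C(g(R)/g(R'))^{1-\eps}$, and
$p_*\ge\kappa(g(R)/g(R'))^{1+\eps}$ once $R$ is large enough;
\item[(c)] if $r\ge4$, then $1-p_*\le CR^{-1/2}$.
\end{itemize}
\end{prop}

\begin{proof}
Give $H$ the Euclidean norm $\|\cdot\|$ in which $\Sigma$ is the identity. Let
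$\nu$ be the number of rounds played, and let $M^{(n)}$ be the value of $M$
after $\min(n,\nu)$ rounds. By \eqref{e:round}, a round increases $\|M\|^2$ in
expectation by at least $L/2$, and its expected duration is at most $CL$. Each
round also has $\E[|\Delta|^2;|\Delta|>R']\le Ce^{-\kappa R'}$, since
$L\le R'^{1/10}$. Hence
\[ \tfrac12\E\min(n,\nu)\le\E\|M^{(n)}\|^2
\le CR'^2+Ce^{-\kappa R'}\E\min(n,\nu). \]
For large $R_0$ we get $\E\nu\le CR'^2$, and $M^{(n)}$ converges in $L^2$ to
the final value $M^{(\infty)}$. A last step with $|\Delta|>R'$ contributes only
$O(1)$ to $\E\|M^{(\infty)}\|^2$. Therefore
$\E D\le C\,\E\|M^{(\infty)}\|^2\le C(1+p_*R'^2)$, which is (a).

Let $V$ be a smooth positive function on $H$ that, outside a ball, equals
$g(\|z\|)^{1\pm\eps}$ if $r\in\{2,3\}$, and $\|z\|^{-1/2}$ if $r\ge4$. For
large $z$ its derivatives of order $j\le3$ are $O(\|z\|^{-j}V(z))$. Taylor's
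formula and \eqref{e:round} give, for a round starting with $|Z|=x$,
\[ \E V(M+\Delta)-V(M)=\tfrac L2\nabla^2V(M)+O\big(Lx^{-2-1/200}V(M)\big). \]
Here the cubic term is $O(L^3x^{-3}V(M))$, and the event $|\Delta|>\kappa x$
has exponentially small probability. In dimension $r-1$, the ratio
$\nabla^2V/V$ equals
\[ \frac{\beta(\beta-1)}{\|z\|^2}\quad(r=2),\qquad
\frac{\beta(\beta-1)}{\|z\|^2\log^2\|z\|}\quad(r=3),\qquad
-\frac{2r-7}{4\|z\|^2}\quad(r\ge4), \]
where $\beta=1\pm\eps$. So for large $R_0$ the Laplacian dominates the error.
It follows that $V(M^{(n)})$ is a submartingale for $\beta=1+\eps$, and a
supermartingale in the other cases.

The supermartingales give $p_*g(R')^{1-\eps}\le Cg(R)^{1-\eps}$ and
$1-p_*\le CR^{-1/2}$ respectively. The submartingale is uniformly integrable,
because $M^{(n)}$ is bounded in $L^2$. Treating a large last step as before, we
obtain
\[ \kappa g(R)^{1+\eps}\le\E V(M^{(\infty)})\le C(1+p_*g(R')^{1+\eps}). \]
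This gives the lower bound in (b).
\end{proof}

\begin{prop}\label{p:merge}
Let $r\le3$, let $T$ be irreducible, and fix $C_1$. Uniformly over states with
$|Z_t|+b_t\le C_1\log n$,
\[ \Pb(Z_{t+n}\ne0)\le g(\sqrt n)^{-1+o(1)}\qquad(n\to\infty). \]
\end{prop}

\begin{proof}
Fix $\eps$ and the corresponding $R_0$. If $r=1$, then $Z$ is bounded, and we
take $R_0$ to be a bound. We claim that there are $n_0$ and $\eps_0>0$ such
that, from each long state with $|Z_t|\le R_0$,
\begin{equation}\label{e:core}
\Pb(Z_{t+n_0}=0)\ge\eps_0.
\end{equation}
Write $P/Q=p/q$ in lowest terms. Only finitely many fractions occur, and
$u'=Pu/p$ is uniform on an interval of length between $\kappa$ and $C$. The set
of $u'$ for which $pu'$ and $qu'$ merge is $1$-periodic and dense. As $\sigma$
is constant to the right of each point, this set is a union of intervals on
each of which merging takes a bounded number of steps. Finitely many of them,
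with their integer translates, suffice to place one inside every interval of
length $\kappa$. This proves \eqref{e:core}.

Now repeat the following cycle until $Z=0$: wait for a long state, play rounds
until $|Z|\le R_0$, and wait for time $n_0$. The expected number of cycles is
at most $1/\eps_0$. By \eqref{e:core} and Lemma~\ref{l:growth}, outside an
event of probability $O(1/n)$ there are at most $\log^2n$ cycles, and each
initial wait lasts at most $\log^2n$. Each series of rounds then starts with
$|Z|\le C\log^2n$.

Put $m=n/\log^3n$ and apply Proposition~\ref{p:ruin} with $R'=\sqrt m$. A given
series of rounds fails to reach $|Z|\le R_0$ within time $m$ with probability
at most
\[ p_*+\E D/m\le C\big(g(C\log^2n)/g(\sqrt m)\big)^{1-\eps}. \]
If no series fails, the total time is less than $n$. Multiply by the expected
number of cycles and let $\eps$ be arbitrarily small.
\end{proof}

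\begin{proof}[Proof of Theorem~\ref{t:general}(i)]
For irrational $x$, the $T$-orbits of $x$ and $Ax$ meet if and only if $x$ and
$Ax$ merge. So orbit equivalence means that $pu$ and $qu$ merge for all
$p,q\in S$ and almost all $u$. This implies irreducibility. For $r\le3$ the
converse follows from Proposition~\ref{p:merge}. If $r\ge4$, take for $P$ and
$Q$ powers of two independent slopes in $[e^t,\bar ae^t]$, and let
$|\omega|=e^{-t}$. This state is long, and $|Z_t|$ is large when $t$ is large.
Letting $R'\to\infty$ in Proposition~\ref{p:ruin}(c) shows that with positive
probability the orbits never merge.
\end{proof}

\section{Irreducibility}\label{s:irr}
\subsection{Two slopes}
In the plane, directed paths cannot cross without meeting. This fact also
underlies the dichotomy of Chaika and Krishnan \cite{CK19} for stationary
coalescing walks. We combine it with recurrence.

\begin{proof}[Proof of Theorem~\ref{t:general}(iii)]
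Let $\beta$ be the measure of the set of $u\in(0,1)$ for which $a_1u$ and
$a_2u$ do not merge. Consider the points $a_1^ja_2^{n-j}u$ for $0\le j\le n$.
Multiplication by an integer preserves Lebesgue measure on $\T$, so the
expected number of consecutive pairs that do not merge is $\beta n$. Hence with
positive probability there are at least $\beta n$ such pairs.

After $m$ steps the $j$-th point is at $a_1^{e}a_2^{n+m-e}u$, with $e=e_j(m)$.
Each step increases $e_j$ by $0$ or $1$, and orbits that meet stay together. So
$e_j(m)\le e_{j+1}(m)$, with strict inequality for pairs that never merge.
Thus, with positive probability, $e_n(m)-e_0(m)\ge\beta n$ for all $m$.

Now apply Lemma~\ref{l:growth}(b) and Proposition~\ref{p:ruin}(b), with
$R'\to\infty$, to the orbits of $a_1^nu$ and $a_2^nu$. Almost surely they reach
$|Z|\le R_0$. At that moment their numbers of steps differ by at most $CR_0$,
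so $e_n(m)-e_0(m)\le CR_0$ for some $m$. Since $n$ is arbitrary, $\beta=0$.

Every $u$ merges with $a_1u$ or with $a_2u$, so almost every $u$ merges with
both. By transitivity, almost every $u$ merges with $\gamma u$ for all
$\gamma\in\Gamma$. The statement on matching follows from part (ii), which is
proved in Section~\ref{s:param}.
\end{proof}

\subsection{Non-resonant slopes}
Let $k\ge3$. We choose an integer $N$ large in terms of $\delta$, and then
$K\ge N^2$ large in terms of $\delta$ and $N$. The slopes are $K$-non-resonant,
so that $a>K$. We treat two situations at once. Either the map is fixed, or one
of its cuts is placed at $u\bmod1$ and the others are fixed. In both cases all
parameters involved lie in $\Pd$.

A \emph{configuration} is a triple $(\omega,P,Q)$, where $\omega$ is an
interval of length at most $\delta/2$ and $P,Q\in S\setminus\{1\}$. It is
\emph{wide} if $\min(P,Q)|\omega|\ge a^{1/3}$. For a multiplier $\gamma$, the
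components of $\{u\in\omega:\gamma u\bmod 1\in I_i\}$ are its \emph{pieces of
type $i$}. A piece that does not reach an end of $\omega$ has length at least
$\delta/\gamma$, and successive pieces of one type start at most $2/\gamma$
apart.

If $P\ne Q$, a \emph{move of type $i$} replaces $\gamma=\min(P,Q)$ by
$a_i\gamma$, and $\omega$ by a subinterval of a piece of type $i$ for $\gamma$.
Thus a move follows the true orbit for all $u$ in the new interval. The
multipliers $\gamma_1<\gamma_2<\cdots$ replaced in successive moves satisfy
$\gamma_{j+2}\ge a\gamma_j$, because two of any three belong to the same orbit.

Put $\alpha_i=\log a_i$ and $\bar\alpha=\log\bar a$. A move changes the
\emph{gap} $d=|\log(P/Q)|$ to $|d-\alpha_i|$. Let $\cR$ be the set of reals at
distance less than $a^{-1/4}$ from some $\log(l/m)$ with $1\le l,m\le N$. A gap
in $\cR$ is called \emph{resonant}. By \eqref{e:nonres},
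\begin{equation}\label{e:RR}
\sum_in_i\alpha_i\notin\cR-\cR\qquad\text{if }0<\sum_i|n_i|\le4.
\end{equation}

\begin{lem}\label{l:steer}
From a wide configuration one can carry out any prescribed finite sequence of
types of moves, provided each move starts from a non-resonant gap. One can
arrange that $\min(P,Q)|\omega|\ge\delta/8$ at the end.
\end{lem}

\begin{proof}
Each $I_i$ contains an arc of length $\delta/2$ that does not depend on
$u\in\omega$. It suffices to place $\gamma_ju$ in a prescribed such arc for
each $j$. Group $\gamma_j$ with $\gamma_{j+1}$ if
$\gamma_{j+1}<\sqrt a\,\gamma_j$. Each group has one or two members, and
consecutive groups are separated by a factor of at least $\sqrt a$. In a group
of two, the members belong to different orbits, so the logarithm of their ratio
is a non-resonant gap.

Let $\gamma\le\gamma'$ be the extreme members of a group. We claim that any
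interval of length $a^{1/3}/\gamma$ contains an interval of length
$\delta/(8\gamma')$ on which the conditions for this group hold. For a group of
one this is clear. For a group of two,
$|l\gamma+m\gamma'|\ge a^{-1/4}\gamma$ whenever $0<\max(|l|,|m|)\le N$. The
error in \eqref{e:etk} is then at most $C/N+CN^2a^{-1/12}<(\delta/4)^2$. So for
some $u$, both $\gamma u$ and $\gamma'u$ lie in the middle halves of their
arcs, and the claim follows. Since $\delta\sqrt a/8\ge a^{1/3}$, we can apply
the claim to all groups in turn.
\end{proof}

\begin{lem}\label{l:wide}
From any configuration one can reach either $P=Q$, or a wide configuration with
a non-resonant gap $d\le\bar\alpha$.
\end{lem}

\begin{proof}
Assume that $P=Q$ cannot be reached. First move repeatedly to a longest piece.
The interval $\omega_n$ after $n$ moves satisfies
$|\omega_n|\ge\min(|\omega_{n-1}|/2,\delta/\gamma_n)$. As
$\gamma_{j+2}\ge a\gamma_j$ and $a>4$, this gives
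$|\omega_n|\ge\delta/(2\gamma_n)$ for all large $n$. Also $d\le\bar\alpha$ for
all large $n$. Of any two consecutive indices $n$, one has
$\gamma_{n+1}\ge\sqrt a\,\gamma_n$. So we reach a wide configuration with
$d\le\bar\alpha$.

Suppose its gap is resonant, say with $P<Q\le3NP$. Put $\eta=a^{-2/3}/P$. A
\emph{split} is an interval of length $\eta$ on which $P$ and $Q$ have constant
and different types $i$ and $j$. If there is a split, two moves lead to
$(a_iP,a_jQ)$ on it. This configuration is wide, and its gap is non-resonant by
\eqref{e:RR}.

Suppose there is no split, and let $I$ be the arc with the smallest slope $a$.
Let $U$ be a piece of this type for $P$, at distance at least $\eta$ from the
ends of $\omega$. All pieces for $P$ or $Q$ that do not reach an end of
$\omega$ are longer than $4\eta$. The absence of a split therefore forces a
piece $U'$ of the same type for $Q$, with endpoints within $\eta$ of those of
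$U$. At the left end of $U\cap U'$, both $Pu$ and $Qu$ are within
$\zeta=3Na^{-2/3}$ of the left end of $I$. The same holds on the right, and in
between both points stay in $I$. As $(Q-P)u$ is linear in $u$, it follows that
\[ \operatorname{dist}((Q-P)u,\Z)\le\zeta\qquad\text{on }U\cap U'. \]
The intervals $U\cap U'$ have length at least $\delta/(2P)$, and they fill a
proportion at least $\delta/8$ of $\omega$. Each gives a wide configuration
$(U\cap U',aP,aQ)$ with the same gap, so we can repeat the argument on it.

If no split ever appears, then for every $n$ the set
\[ \{u\in\omega:\operatorname{dist}(a^j(Q-P)u,\Z)\le\zeta
\text{ for }0\le j<n\} \]
has measure at least $(\delta/8)^n|\omega|$. But each interval defined by the
$j$-th condition meets at most $4\zeta a$ of those defined by the next, and
these are $a$ times shorter. So the measure is $O((4\zeta)^n)$. This is a
contradiction, since $4\zeta<\delta/8$.
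\end{proof}

\begin{prop}\label{p:control}
From any configuration one can reach $P=Q$. In particular, all maps with
parameter in $\Pd$ are irreducible. If $r\ge2$, then from a wide configuration
with non-resonant gap $d\le\bar\alpha$ one can also reach configurations with
\[ d\le\bar\alpha,\qquad\min(P,Q)|\omega|\ge\delta/8,\qquad
|v(P/Q)|\text{ arbitrarily large}. \]
The types of the moves used for this depend only on the initial gap.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:steer} and \ref{l:wide}, it suffices to find suitable
sequences of non-resonant gaps, starting from a non-resonant
$d\le\bar\alpha$. Consider the Cayley graph of $(\log\Gamma)/\bar\alpha\Z$ with
respect to the $k-1\ge2$ generators $\alpha_i\ne\bar\alpha$. Call a vertex
\emph{free} if it is not in $\cR+\bar\alpha\Z$. The set of free vertices is
symmetric and does not contain $0$.

If $z$ is not free, then all $z\pm\alpha_i$ and all $z\pm\alpha_i\pm\alpha_j$
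with $i\ne j$ are free. Otherwise one of these increments would lie in
$\cR-\cR+n\bar\alpha$, necessarily with $|n|\le2$, contrary to \eqref{e:RR}.
These free vertices connect all neighbours of $z$ to each other, because there
are at least two generators. So any path between free vertices can be diverted
around the non-free ones, and the free vertices form a connected graph. They
include the neighbours of $0$, and there are infinitely many of them if
$r\ge2$.

Represent vertices by gaps in $[0,\bar\alpha)$. The move with slope $\bar a$
sends $d$ to $-d$ modulo $\bar\alpha$, and any other move sends $d$ to
$\pm(d-\alpha_i)$. Hence from a free vertex we can pass, through free gaps, to
any neighbour that is free or equal to $0$. If the initial gap is not free, one
move with a slope other than $\bar a$ makes it free. We can therefore reach $0$
and every free vertex.

For irreducibility, write $\gamma=P/Q$ with $P,Q\in S\setminus\{1\}$, and apply
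the first statement to arbitrary short intervals $\omega$.
\end{proof}

\begin{nrem}\label{r:nonres}{\rm
Among slope vectors in $[\sqrt n,n]^k$, each of the finitely many inequalities
in \eqref{e:nonres} excludes $O(n^{7/8})$ values of one coordinate when the
others are fixed. So $K$-non-resonant vectors have density one. To obtain rank
$r$, take primes $p_1,\dots,p_k$ with exactly $r$ distinct values, and put
$a_i=p_i^{5^in}$. Each monomial in \eqref{e:nonres} is then the $n$-th power of
a fixed number other than $1$, so \eqref{e:nonres} holds for large $n$.}
\end{nrem}

\section{Matching and the exceptional set}\label{s:param}
Fix an index $i$ and all cuts other than $c_i$. Let $u>0$ be a lift of $c_i$,
and let $F_u$ be the corresponding lifted map. If $a_{i-1}u$ and $a_iu$ merge
under $F_u$, then $c_i$ matches. For irrational $u$ the converse holds too. If
the merging occurs at multiplier $A$, the matching exponents are
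$O(\log A)$, and conversely $\log A$ is bounded by a constant times one plus
the exponents.

We compare $F_u$, for $u$ in a short interval $\omega$, with the \emph{frozen}
map $F_{u_0}$ for some $u_0\in\omega$. These maps agree outside
$\bar\omega+\Z$. For $u$ uniform in $\omega$ and any positive integer $A$,
\begin{equation}\label{e:freeze}
\Pb(Au\in\bar\omega+\Z)\le|\omega|+2/A.
\end{equation}

\subsection{Matching almost everywhere}
\begin{proof}[Proof of Theorem~\ref{t:general}(ii)]
Suppose $u_0$ is irrational and the map at $u_0$ is onto and irreducible. Put
$\omega=[u_0,u_0+n^{-k-1}]$. Apply Proposition~\ref{p:merge} to the frozen map
and the state $(\omega,a_{i-1},a_i)$ at time $0$. The frozen orbits merge by
time $n$ with probability tending to $1$.

They agree with the $F_u$-orbits up to that time unless $Au\in\omega+\Z$ for
some $A\in S$ with $1<A\le e^n$. Fix $A_0$. For large $n$ this cannot happen
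with $A\le A_0$, since $(A-1)u_0\notin\Z$. By \eqref{e:count} and
\eqref{e:freeze}, the other $A$ contribute probability at most
$C/n+2\sum_{A\in S,\,A>A_0}A^{-1}$, which is arbitrarily small.

So the positions at which $c_i$ does not match have right density $0$ at $u_0$.
By Lebesgue's density theorem, almost no such $u_0$ is itself a non-matching
position. Fubini's theorem, applied for each $i$, finishes the proof.
\end{proof}

\subsection{The size of the exceptional set}
From now on the slopes are as in Proposition~\ref{p:control}, and
$a\delta\ge8$. We first check that the constants of
Sections~\ref{s:prelim}--\ref{s:rec} can be chosen uniformly on the compact set
$\Pd$. Those of Lemma~\ref{l:growth} depend only on the slopes. The usual
estimate for the variation gives
\[ \operatorname{Var}\cL f\le\frac2a\operatorname{Var}f+
\frac2{a\delta}\|f\|_1. \]
If $\int f=0$, then $\|f\|_1\le\operatorname{Var}f$, so $\cL$ at least halves
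the variation. Thus \eqref{e:gap} is uniform. The series for $\Sigma$ then
converges uniformly, and its terms are continuous in $\mathbf c$. So $\Sigma$
is continuous, and hence uniformly non-degenerate. Finally, the finitely many
intervals used for \eqref{e:core} persist, after shrinking, under small changes
of $\mathbf c$. By compactness, $n_0$ and $\eps_0$ are uniform as well.

Call a state $(\omega,P,Q)$ \emph{critical} if every $u\in\omega$ gives a
parameter in $\Pd$, and the $F_u$-orbits of $a_{i-1}u$ and $a_iu$ pass through
$Pu$ and $Qu$. If its time is $t$, then $|Z_t|\le C(t+1)$. If $|Z_t|$ is large,
these orbits have not merged at a multiplier below $e^t$, since otherwise $P/Q$
or $Q/P$ would lie in $S\cap[1,\bar a]$.

\begin{lem}\label{l:stage}
Let $r\ge2$, $0<\eps<\frac12$, let $R$ be large, and let
$R\le R'\le e^{\sqrt R}$. Every long critical state with $|Z|\ge R$ contains
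finitely many disjoint long critical states with $|Z|\ge R'$. They fill a
proportion at least $\kappa(g(R)/g(R'))^{1+\eps}$ of its interval if
$r\in\{2,3\}$, and at least $1-CR^{-1/2}$ if $r\ge4$.
\end{lem}

\begin{proof}
We may assume $|Z|<R'$. Freeze the map at a point $u_0$ of the interval
$\omega$, and apply Proposition~\ref{p:ruin}. Keep the final states that have
$|Z|\ge R'$ and $D\le R'^4$. There are finitely many, and the condition on $D$
costs probability at most $CR'^{-2}$.

Call $u$ \emph{bad} if a step is taken from a point $Au\in\bar\omega+\Z$. At
most $CR'^{4k}$ multipliers $A$ can occur. Each is at least $e^t$, and
$t\ge\kappa R$. By \eqref{e:freeze}, the bad points have probability at most
$CR'^{4k}e^{-\kappa R}\le R'^{-2}$.

Each component of $\{u:Au\in\bar\omega+\Z\}$ contains a point with
$Au\equiv u_0\pmod1$. Such a point cannot be interior to a final state that
takes a step from multiplier $A$. So the good points of each final state form
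an interval. Discard the states that are more than half bad, at a cost of at
most $2R'^{-2}$. In the others keep the good interval. These states are
critical, and they are long because rounds end with $\rho\ge2\rho_0$. All
losses are $O(R'^{-2})$, which is negligible compared with the bounds of
Proposition~\ref{p:ruin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Density.} Apply Proposition~\ref{p:control}, with the moving cut $c_i$,
to $(\omega,a_{i-1},a_i)$ for an arbitrarily short $\omega$. We obtain a
subinterval on which $c_i$ matches by merging. At its interior points the two
orbits avoid all cuts until they merge, so the merging persists under small
changes of all cuts. Hence $c_i$ matches on a dense open subset of $\Pd$.
Intersect these sets over $i$.

\emph{Upper bounds.} For $r\le3$, the set $\mathcal E\cap\Pd$ is null by
Theorem~\ref{t:general}(ii) and Proposition~\ref{p:control}. For the rate,
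divide a line in the direction of $c_i$ into intervals of length $n^{-k-1}$. On
each one that meets $\Pd$, freeze the map at a point of $\Pd$. By
Proposition~\ref{p:merge}, the frozen orbits merge by time $n$ outside a set of
total measure $g(\sqrt n)^{-1+o(1)}$. They agree with the true orbits unless
$\operatorname{dist}((A-1)u,\Z)\le n^{-k-1}$ for some $A\in S$ with
$1<A\le e^n$. By \eqref{e:count} this excludes measure $O(1/n)$. Therefore
$\lambda(\mathcal E_{Cn}\cap\Pd)\le g(\sqrt n)^{-1+o(1)}$, which gives the upper
bounds in (iii).

\emph{A Cantor set of exceptional parameters.} Let $r\ge2$. For large $K$, the
set $\Pd$ contains a cube of side $a^{-2/3}$. Let $\omega$ be a segment
crossing this cube in the direction of $c_i$. The configuration
$(\omega,a_{i-1},a_i)$ is wide, and its gap is non-resonant and less than
$\bar\alpha$. Fix a large $R_1$. Proposition~\ref{p:control} gives a
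configuration with $d\le\bar\alpha$ and $|v(P/Q)|\ge R_1$. Put
$t=\log\min(P,Q)$ and shrink its interval to length $\delta e^{-t}/8$. The
result is a long critical state, whose length does not depend on the chosen
segment.

Put $R_{j+1}=e^{\sqrt{R_j}}$ and apply Lemma~\ref{l:stage} repeatedly. We
obtain nested generations of long critical states, with $|Z|\ge R_j$ in
generation $j$. Let $W$ be their intersection. Every irrational point of $W$ is
a non-matching position of $c_i$.

If $r\ge4$, then $W$ fills a proportion at least $\prod_j(1-CR_j^{-1/2})>0$ of
the first state. By Fubini's theorem, $\lambda(\mathcal E\cap\Pd)>0$. This
completes (i), and gives (ii) for $r\ge4$.

\emph{Dimension.} Let $r\in\{2,3\}$ and $\eps=\frac14$. Generation $j$ fills a
proportion at least $R_j^{-2}$ of each parent, and its intervals have length at
most $Ce^{-\kappa R_j}$. Define a probability measure $\mu$ by sharing the mass
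of each parent among its children in proportion to length. An interval
$\omega'$ of generation $j$ then has $\mu(\omega')\le CR_j^4|\omega'|$. Given a
short interval $J$, choose $j$ with
$Ce^{-\kappa R_{j+1}}\le|J|<Ce^{-\kappa R_j}$. Then
\[ \mu(J)\le CR_{j+1}^4|J|\le C|J|\exp\big(C\sqrt{\log(1/|J|)}\big). \]
In particular $\mu$ has no atoms, so it is carried by $W$, and $\dim_HW=1$ by
the mass distribution principle. This holds on every segment of the cube in the
direction of $c_i$. The slicing inequality \cite[Theorem 7.7]{Mat95} gives
$\dim_H(\mathcal E\cap\Pd)=k$.

\emph{Lower bounds.} Let $r\in\{2,3\}$, fix $\eps$, and put $R'=C_2\sqrt n$
with $C_2$ large. Stop the construction at the last $R_j\le R'$, and apply
Lemma~\ref{l:stage} once more with target $R'$. The number of stages is
$o(\log\log n)$. The resulting states have $|Z|\ge R'$ and total length at
least
\[ \kappa^{o(\log\log n)}g(R')^{-1-\eps}=g(\sqrt n)^{-1-\eps+o(1)}. \]
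Freeze the map on each of them. By Lemma~\ref{l:one},
$\E|Z_{t+n}-Z_t|^2\le Cn$, so $Z_{t+n}\ne0$ with probability at least $1/2$. By
\eqref{e:freeze}, the true orbits differ from the frozen ones before time $t+n$
with probability at most $Cn^ke^{-\kappa\sqrt n}$. Hence
$\lambda(\mathcal E_{\lfloor\kappa n\rfloor}\cap\Pd)\ge
g(\sqrt n)^{-1-\eps+o(1)}$. Since $\eps$ is arbitrary, (iii) follows.
\end{proof}

\subsection{Invariant densities}
Matching with equal derivatives is known to give a piecewise constant density
\cite{BCMP}, and series for the densities of piecewise linear maps are
classical; see \cite{Gora09}. In our family they take the following form.

\begin{prop}\label{p:density}
Let $T_{\mathbf c}$ be onto, and let $1,c_1,\dots,c_k$ be rationally
independent. Write $T^n(c_i^\pm)=A^\pm_{i,n}c_i$ with $A^\pm_{i,n}\in S$. The
distributional derivative of the invariant density is
\[ h'=\sum_{i=1}^kh(c_i)\sum_{n\ge0}\Big(
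\frac{\boldsymbol\delta_{T^n(c_i^+)}}{A^+_{i,n}}-
\frac{\boldsymbol\delta_{T^n(c_i^-)}}{A^-_{i,n}}\Big), \]
where $\boldsymbol\delta_x$ is the Dirac mass at $x$. It is a finite sum of
atoms if and only if $T_{\mathbf c}$ has matching. Hence, in the setting of
Theorem~\ref{t:main}, $h$ is a step function for almost every parameter in
$\Pd$ if and only if $r\le3$.
\end{prop}

\begin{proof}
Differentiating $h=\cL h$ gives
\[ h'=T_*\big(\mathbf1_{\T\setminus\{c_1,\dots,c_k\}}\,h'/\sigma\big)+
\sum_i\Big(\frac{h(c_i+0)}{a_i}\boldsymbol\delta_{c_i^+}-
\frac{h(c_i-0)}{a_{i-1}}\boldsymbol\delta_{c_i^-}\Big). \]
The first operator has norm at most $\frac12$ on finite measures, so we can
solve by iteration. The critical orbits avoid the cuts, so $h$ is continuous at
each cut, and the formula follows. We have $h(c_i)>0$. By rational
independence, two atoms share a location only if they come from the same cut
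and $A^+_{i,m}=A^-_{i,n}$. In that case the two tails cancel.
\end{proof}

\begin{nrem}{\rm
For three or more slopes we have proved irreducibility only under
\eqref{e:nonres}, with $K$ large. For small slopes such as $(2,3,7)$,
Theorem~\ref{t:general}(ii) reduces almost everywhere matching to
irreducibility, but we have not verified that hypothesis. We conjecture that
for $r\le3$ almost every onto map has matching, with no further assumption.}
\end{nrem}

\end{document}
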